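# Anosov dynamics and the loss of every time reversal symmetry in a driven Rydberg atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a hydrogenic manifold exposed to weak homogeneous electric fields: a finite comb of resonant microwave harmonics, a fixed cycle of short pulses, and a static field. For explicitly given amplitudes, we prove that the secular motion of the electronic ellipse is an Anosov flow throughout an interval of energies. It is ergodic and mixing, and has no stability islands of any size. The proof rests on a polynomial Hamiltonian for two spins, all of whose sufficiently low energy shells are shown to be Anosov. For one orientation of the static field a generalized time reversal symmetry survives. For a generic orientation we prove that no continuous transformation, linear or not, reverses the motion. In the quantized model almost all eigenstates in the interval are equidistributed, and their phase rigidity is lost at tilt angles asymptotically smaller than the inverse principal quantum number.

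## I. INTRODUCTION

The conjecture of Bohigas, Giannoni and Schmit [1] assigns random matrix statistics to a quantum system on the basis of two classical properties. The motion must be completely chaotic, and the presence or absence of a generalized time reversal symmetry then selects the orthogonal (GOE) or the unitary (GUE) ensemble. For atoms, the first property is usually judged from surfaces of section, and the second by trying a few reflections.

Sacha, Zakrzewski and Delande [2] proposed an atomic system in the unitary class: hydrogen in a weak, resonant, elliptically polarized microwave field and a static electric field. Only the $n^2$ states of one manifold are mixed, and the relevant classical motion is the slow deformation of the Kepler ellipse. Their computed spectra show the symmetry breaking clearly. The motion, however, was never completely chaotic. The fitted chaotic fraction was at most 0.77 without the static field and 0.94–0.98 with it. The fitted repulsion exponent stopped at 1.83, and the residual regular motion prevented a comparison with the theory of the GOE–GUE transition. Later studies treated nonresonant driving [3], the symplectic class [4] and excitons [5]. Their evidence for chaos is also numerical.

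Numerical evidence cannot exclude small islands, as the $x^2y^2$ potential has shown [6]. They are excluded if the flow is Anosov, that is, uniformly hyperbolic on the whole energy shell. Few physical Hamiltonians are known to have this property. The standard examples are planar Coulombic lattices [7] and certain mechanical linkages [8]. Beiner [9] has recently shown that every symplectic four-manifold contains Anosov hypersurfaces, but that existence theorem does not supply an atomic Hamiltonian. We know of no earlier example for an atom in homogeneous fields, and of no explicit one for coupled spins.

Here we construct such an example and establish both classical properties analytically. We keep the perturbative framework of Ref. [2], first order in slow fields and second order in the microwaves, and change the waveform. Nothing in the drive is random. We do not prove the conjecture of Ref. [1] itself. Our quantum results concern the eigenstates.

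Section II derives the effective Hamiltonian. Complete chaos is proved in Sec. III, and Sec. IV treats the symmetry breaking by the static field. Appendix A sums a Bessel series, and Appendix B states the known theorems that we use.

## II. PERTURBATION APPROACH

### A. Secular variables and driving field

In atomic units and in the dipole approximation,

$$
H=\frac{\mathbf p^2}{2}-\frac1r+[\mathbf F(t)+\mathbf K(t)+\mathbf E]\cdot\mathbf r ,\tag{2.1}
$$

where $\mathbf F$ is the microwave field, $\mathbf K$ describes the pulses and $\mathbf E$ is static.

Let $\mathbf L$ and $\mathbf A$ be the angular momentum and the Runge–Lenz vector in units of $n$. Then $\ell=|\mathbf L|$ and the eccentricity $e=|\mathbf A|$ obey $\ell^2+e^2=1$. The unit vectors

$$
\mathbf u=\mathbf A+\mathbf L,\qquad \mathbf v=\mathbf A-\mathbf L\tag{2.2}
$$

are commuting classical spins, with $\{u_i,u_j\}=2\epsilon_{ijk}u_k$ and $\{v_i,v_j\}=-2\epsilon_{ijk}v_k$. The secular phase space is $S^2\times S^2$ and the effective Planck constant is $1/n$. Ordinary time reversal exchanges $\mathbf u$ and $\mathbf v$.

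A slow field $\mathbf E$ contributes the linear Stark energy $-\frac34n^2\mathbf E\cdot(\mathbf u+\mathbf v)$. It turns the two spins in opposite senses at the rate $3n|\mathbf E|/2$. A pulse of area $\pi/3n$ and suitable sign along axis $i=1,2,3$ therefore produces

$$
k_i:(\mathbf u,\mathbf v)\mapsto(O_i\mathbf u,\,O_i^{-1}\mathbf v),\tag{2.3}
$$

where $O_i$ is the quarter turn about that axis. Put $O_0=1$ and $R_i=O_i^2$. The angular momentum after the pulse is

$$
\ell_i=\ell\circ k_i=\tfrac12|\mathbf u-R_i\mathbf v| .\tag{2.4}
$$

One cycle of the drive consists of four equal windows, $i=0,\dots,3$. Window $i\ge1$ is preceded by the pulse $k_i$ and followed by the opposite pulse. In each window we apply the field $\sum_{m=2}^MF_m\cos(mt/n^3)$, linearly polarized along $x$, $y$ and $z$ for a third of the time each. Its amplitudes are

$$
n^4F_m=F_0\,m^2\sqrt{w_m},\qquad
w_m=\sum_{\nu=2}^{m}\frac{4^\nu}{(\nu-1)\binom{2\nu}{\nu}}\prod_{k=1}^{\nu-1}\Big(1-\frac{k^2}{m^2}\Big).\tag{2.5}
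$$

Thus $w_2=2$, $w_3=256/81$, and all weights are positive.

### B. Effective Hamiltonian

For large $n$, a weak field at the $m{:}1$ resonance gives the second order shift $(n^4F_m)^2\Gamma_{m,0}^2/3m^2$ [2]. Here $\Gamma_{m,0}$ is the modulus of the $m$th Fourier coefficient of the scaled electron position along the polarization. Summed over three orthogonal polarizations, $\Gamma_{m,0}^2$ gives $g_m/m^2$, where

$$
g_m(e)=J_m'(me)^2+\frac{1-e^2}{e^2}J_m(me)^2 .\tag{2.6}
$$

Different harmonics do not interfere at this order. The shift averaged over one window is therefore $F_0^2f_M(\ell)/9$, with

$$
f_M(\ell)=\sum_{m=2}^Mw_mg_m(e)\ \longrightarrow\ -\ln\ell^2\qquad(M\to\infty).\tag{2.7}
$$

This limit, proved in Appendix A, is the reason for the choice (2.5).

We next average over the four windows, as in multiple pulse magnetic resonance [10]. Since $\sum_{i=0}^3O_i^{\pm1}\mathbf u=2\mathbf u\pm\boldsymbol\sigma\times\mathbf u$ with $\boldsymbol\sigma=(1,1,1)$, we obtain $H_{\rm eff}=-(F_0^2/36)\,h$, where

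$$
h=-\sum_{i=0}^3f_M(\ell_i)+V_{\boldsymbol{\mathcal E}},\tag{2.8}
$$

$$
V_{\boldsymbol{\mathcal E}}=\mathbf u\cdot(2\boldsymbol{\mathcal E}+\boldsymbol{\mathcal E}\times\boldsymbol\sigma)+\mathbf v\cdot(2\boldsymbol{\mathcal E}-\boldsymbol{\mathcal E}\times\boldsymbol\sigma),\qquad
\boldsymbol{\mathcal E}=\frac{27n^2}{4F_0^2}\,\mathbf E .\tag{2.9}
$$

These approximations are compatible. At fixed $n$, $M$ and $\boldsymbol{\mathcal E}$, let the pulses last a time of order $F_0^{-1}$ and the cycle a time of order $F_0^{-3/2}$. The phase produced by $H_{\rm eff}$ in one cycle is of order $F_0^{1/2}$. The quadratic Stark effect of the pulses, switching transients, higher microwave orders and commutators between windows all contribute $O(F_0)$, which is negligible in comparison as $F_0\to0$.

All results below concern Eq. (2.8) and its quantization. We denote the flow of $-h$ by $\Phi^t$ and label the energy shells by $h=2\ln\varepsilon$.

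## III. PURE PERIODIC DRIVING CASE

For $\boldsymbol{\mathcal E}=0$ and $M=\infty$, the energy shells are

$$
\Sigma_\varepsilon=\{\ell_0\ell_1\ell_2\ell_3=\varepsilon\}.\tag{3.1}
$$

Up to the unit of time, the motion on them is generated by the polynomial $\prod_{i=0}^3(1-\mathbf u\cdot R_i\mathbf v)$.

**Result 1.** *There is $\varepsilon_0>0$ such that, for every $0<\varepsilon<\varepsilon_0$, the shell $\Sigma_\varepsilon$ is smooth and connected, and its flow is Anosov and mixing. Given a compact interval $I\subset(0,\varepsilon_0)$, the same holds for the entire shells $\varepsilon\in I$ of the Hamiltonian (2.8), provided $M$ is large enough and $|\boldsymbol{\mathcal E}|$ small enough.*

We shall construct an indefinite quadratic form $Q$ of the transverse deviations from an orbit which strictly increases along the motion. By criterion (B1), this implies the Anosov property. The sign of the derivative of $Q$ does not depend on the parametrization of the orbits, so we may use different time variables in different regions.

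For small $\varepsilon$ the shell lies close to the four spheres $S_i=\{\mathbf u=R_i\mathbf v\}$. These meet in twelve nodes $(\mathbf u,\mathbf v)=(\pm\mathbf e_k,\pm\mathbf e_k)$, with independent signs. Each node belongs to two spheres, and each sphere has six nodes. The symmetries $(\mathbf u,\mathbf v)\mapsto(R_i\mathbf u,R_j\mathbf v)$ and the cyclic permutations of the axes act transitively on spheres and on nodes. It is therefore enough to study one of each.

### A. Motion near a sphere

The sphere $S_0$ consists of the radial Kepler orbits. Near it, the direction $\mathbf A/e$ and the momentum $\mathbf P=\mathbf L\times\mathbf A/e$ are canonical variables of a particle on the unit sphere, with $|\mathbf P|=\ell_0$.

Let $\vartheta_i$ be the angle between $\mathbf A$ and axis $i$. Away from the nodes, $\ell_i=\sin\vartheta_i+O(\ell_0)$ for $i=1,2,3$. With $\mathbf P=\varepsilon\tilde{\mathbf P}$, the shell becomes

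$$
|\tilde{\mathbf P}|\,[\lambda+O(\varepsilon)]=1,\qquad\lambda=\sin\vartheta_1\sin\vartheta_2\sin\vartheta_3 .\tag{3.2}
$$

Over any compact part of the six times punctured sphere, the flow in the time $2t/\varepsilon$ thus converges, with all derivatives, to the geodesic flow of

$$
G=\lambda^{-2}G_{\rm round}.\tag{3.3}
$$

The same mechanism makes a tight vortex pair follow a geodesic [11]. On the round sphere $\Delta\ln\sin\vartheta_i=-1$, so the curvature of $G$ is

$$
\lambda^2(1+\Delta\ln\lambda)=-2\lambda^2<0 .\tag{3.4}
$$

Each puncture is an infinitely long, asymptotically cylindrical end. A similar geometry was found by Montgomery in a three-body problem [12].

Let $\xi_G$ be the normal displacement from a geodesic and $\eta_G$ the covariant deviation of its direction. The Jacobi equations in arc length, $\xi_G'=\eta_G$ and $\eta_G'=2\lambda^2\xi_G$, give for $Q_G=\xi_G\eta_G$

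$$
Q_G'=\eta_G^2+2\lambda^2\xi_G^2 .\tag{3.5}
$$

This does not yet prove hyperbolicity. For $\varepsilon>0$ the ends are joined in pairs by necks of length of order $\ln(1/\varepsilon)$. In the middle of a neck the curvature is no larger than the corrections to geodesic motion, so islands could appear there. The necks need a separate calculation, uniform in $\varepsilon$.

### B. Motion near a node

Let $z$ and $w$ be stereographic coordinates of $\mathbf u$ and $\mathbf v$, vanishing at the node $(\mathbf e_3,\mathbf e_3)$. The $R_i$ act as $w\mapsto\pm w,\pm1/w$, and hence

$$
h=2\ln\frac{|z^2-w^2|\,|1-z^2w^2|}{\alpha_z\alpha_w},\qquad\alpha_z=(1+|z|^2)^2 .\tag{3.6}
$$

The equations of motion are $\dot z=i\alpha_z\,\partial h/\partial\bar z$ and $\dot w=-i\alpha_w\,\partial h/\partial\bar w$. Introduce

$$
p=z-w,\qquad q=z+w,\qquad \rho^2=|p|^2+|q|^2,\qquad\kappa=|q|^2-|p|^2,
$$

$$
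x=\tfrac12\ln|q/p|,\qquad\psi=\arg q-\arg p,\qquad\theta=\tfrac12(\arg q+\arg p).
$$

The two spheres are $p=0$ and $q=0$. The neck is the part $\rho\le\rho_0$ of the shell, with $\rho_0$ small and fixed. Below, $O(\rho^k)$ denotes a quantity of that size whose derivatives with respect to the real and imaginary parts of $\ln p$ and $\ln q$ have the same size, uniformly in $\varepsilon$.

The shell equation is $\ln|pq|-\rho^2+O(\rho^4)=\ln\varepsilon$. Thus $(x,\theta,\psi)$ are local coordinates on the neck, and $d\ln|pq|=O(\rho^2)$. From $\kappa=2|pq|\sinh2x$ and $\rho^2=2|pq|\cosh2x$ we get

$$
d\kappa=2\rho^2dx+O(\rho^4).\tag{3.7}
$$

Differentiating Eq. (3.6) gives

$$
\frac{\dot p}{p}=\frac{i}{p\bar q}\Big[\alpha_z+\alpha_w+(\alpha_z-\alpha_w)\frac{\bar q}{\bar p}-4|q|^2+O(\rho^4)\Big],
$$

and the same equation with $p$ and $q$ exchanged. Here $\alpha_z+\alpha_w=2+\rho^2+O(\rho^4)$. The identity $\alpha_z-\alpha_w=(q\bar p+\bar qp)(1+\rho^2/4)$ shows that the possibly large ratio $\bar q/\bar p$ does no harm. With a prime denoting $\frac12|pq|\,d/dt$,

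$$
\begin{aligned}
(\ln p)'&=ie^{i\psi}\big(1+\tfrac12|p|^2-|q|^2\big)+\tfrac i2|q|^2e^{-i\psi}+O(\rho^4),\\
(\ln q)'&=ie^{-i\psi}\big(1+\tfrac12|q|^2-|p|^2\big)+\tfrac i2|p|^2e^{i\psi}+O(\rho^4).
\end{aligned}\tag{3.8}
$$

Taking real and imaginary parts,

$$
x'=\sin\psi+O(\rho^2),\qquad\theta'=\cos\psi+O(\rho^4),\qquad\psi'=\kappa\cos\psi+O(\rho^4).\tag{3.9}
$$

Transverse deviations are measured by the one-forms

$$
\xi=\theta'dx-x'd\theta,\qquad
\eta=d\psi-\kappa\,d\theta-(\psi'-\kappa\theta')\frac{x'dx+\theta'd\theta}{x'^2+\theta'^2}.
$$

Both vanish exactly on the flow vector, and the last term of $\eta$ is $O(\rho^4)$. Their Lie derivatives follow from Eqs. (3.7) and (3.9):

$$
\begin{aligned}
\xi'&=\cos\psi\,d(\sin\psi)-\sin\psi\,d(\cos\psi)+O(\rho^2)=\eta+O(\rho^2),\\
\eta'&=d(\kappa\cos\psi)-2\rho^2\sin\psi\,d\theta-\kappa\,d(\cos\psi)+O(\rho^4)=2\rho^2\xi+O(\rho^4).
\end{aligned}\tag{3.10}
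$$

The remainders also vanish on the flow vector. They are therefore combinations of $\xi$ and $\eta$ with coefficients of the indicated orders. For $Q_N=\xi\eta$ this gives

$$
Q_N'=\eta^2+2\rho^2\xi^2+O(\rho^2)\eta^2+O(\rho^2)\xi\eta+O(\rho^4)\xi^2 .
$$

Put $\mathcal N=\eta^2+\rho^2\xi^2$. Each error term is at most a constant times $\rho\,\mathcal N$. For small $\rho_0$, consequently,

$$
Q_N'\ge\tfrac12\mathcal N\tag{3.11}
$$

throughout the neck, however long it is.

### C. Matching the two regions

Let $\varepsilon\to0$ at fixed $q$, so that $p\to0$ and $\rho\to|q|$. The forms $\xi$ and $\eta$ converge smoothly to forms on the unit tangent bundle of an end of $S_0$, and Eq. (3.11) holds for the limits.

In that end $G=[1+O(\rho^2)]\,|d\ln q|^2$ and $\lambda^2=\rho^2+O(\rho^4)$, while the velocity is $(\ln q)'=ie^{-i\psi}+O(\rho^2)$. Moreover $d\ln|q|=dx+O(\rho^2)$ and $d\arg q=d\theta+\frac12d\psi$. Up to a common sign, it follows that

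$$
\xi_G=\xi-\tfrac12\sin\psi\;\eta+O(\rho^2),\qquad\eta_G=\eta+O(\rho^2).\tag{3.12}
$$

After decreasing $\rho_0$, Eqs. (3.5) and (3.12) yield

$$
Q_G'\ge\tfrac12\mathcal N,\qquad|Q_G-Q_N|\le C\mathcal N\qquad(0<|q|\le\rho_0)
$$

with a fixed constant $C$.

The two forms differ by a shear which is not small, but the end is long enough to absorb it. Choose a smooth function $0\le\chi(\ln|q|)\le1$, equal to 1 near $|q|=\rho_0$ and to 0 for $|q|\le\rho_1$. Since $(\ln|q|)'$ is bounded, a sufficiently small fixed $\rho_1$ allows $|\chi'|\le1/4C$ along the flow. Then $Q=\chi Q_G+(1-\chi)Q_N$ satisfies

$$
Q'\ge\tfrac12\mathcal N-C|\chi'|\,\mathcal N\ge\tfrac14\mathcal N .\tag{3.13}
$$

It is nondegenerate and indefinite, because $Q=(\xi-\frac12\chi\sin\psi\,\eta)\eta+O(\rho^2)$.

We do this at every end and return to $\varepsilon>0$. Over the compact parts of the spheres obtained by cutting the ends at $\rho_1/2$, the flow converges smoothly. There we transfer $Q_G$ to the actual shell, evaluating it on deviations projected along the actual flow direction onto a fixed transverse plane. Strict positivity of $Q'$ persists for small $\varepsilon$. On the rest of the shell $Q=Q_N$, and Eq. (3.11) applies directly. Criterion (B1) now shows that the flow is Anosov. The charts used also show that $\Sigma_\varepsilon$ is smooth and connected.

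Each neck contains two explicit periodic orbits, $w=0$ and $z=0$, which we call waists. On a waist one spin rests at its nodal value. The other precesses about its own nodal direction, with projection $c$ on it and period $T$, where by Eq. (3.6)

$$
c=\sqrt{1-4\varepsilon},\qquad T=\pi\varepsilon/c .\tag{3.14}
$$

Both $\arg p$ and $\arg q$ advance by $2\pi$ on one waist and by $-2\pi$ on the other. The two orbits thus have opposite homology classes. This is impossible in a suspension flow, so the flow is mixing by (B2).

Finally, take $M$ finite and $\boldsymbol{\mathcal E}$ small. By Appendix A, $e^{h}$ is uniformly close to $\prod_i\ell_i^2$ on all of phase space, so the shells $\varepsilon\in I$ acquire no extra components. Near these shells the convergence holds with all derivatives. The Anosov property and the waists persist by (B2), which completes the proof of Result 1.

The gluing is of the kind introduced by Handel and Thurston [13], who joined pieces of geodesic flows with a shear to obtain Anosov flows on new manifolds. Here it is performed by the Hamiltonian itself.

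## IV. PERIODIC DRIVING PLUS STATIC ELECTRIC FIELD

Let $D(x,y,z)=(-y,-x,-z)$ be the half turn about $(1,-1,0)$, and let $\Theta(\mathbf u,\mathbf v)=(D\mathbf v,D\mathbf u)$ be its product with time reversal. The map $\Theta$ permutes the $\ell_i$. Since $D\boldsymbol\sigma=-\boldsymbol\sigma$, it also gives $V_{\boldsymbol{\mathcal E}}\circ\Theta=V_{D\boldsymbol{\mathcal E}}$. In the family

$$
\boldsymbol{\mathcal E}=\mu\,[(1,-1,0)+\varphi\,\mathbf d],\qquad\mathbf d=(1,1,2),\tag{4.1}
$$

it therefore changes $\varphi$ into $-\varphi$. For $\varphi=0$ it is a generalized time reversal symmetry, and tilting the field destroys it. We now show that no other transformation takes its place.

### A. Classical motion

At the twelve nodes $V_{\boldsymbol{\mathcal E}}$ takes the values $\pm4\mathcal E_k$ and $\pm2(\boldsymbol{\mathcal E}\times\boldsymbol\sigma)_k$. We call the field direction generic if these are all different. This excludes finitely many planes, and it holds in Eq. (4.1) for $0<|\varphi|<1/5$.

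**Result 2.** *Fix a generic direction. For every sufficiently small $\varepsilon$, then every sufficiently small $|\boldsymbol{\mathcal E}|>0$, and then every sufficiently large $M$, there is no homeomorphism $\mathcal R$ of the energy shell with $\mathcal R\circ\Phi^t=\Phi^{-t}\circ\mathcal R$.*

Such a map would send every periodic orbit to one of equal period, traversed backwards. We first collect three facts about periodic orbits.

*(i) The field separates the periods of all 24 waists.* At fixed energy, a perturbation $V$ changes a period by $-\partial_h\oint V\,dt$ to first order. Let $a$ and $b$ be the $\mathbf u$ part and the $\mathbf v$ part of Eq. (2.9) at a node. On the waist where $\mathbf u$ precesses, Eq. (3.14) gives

$$
\oint V\,dt=\pi\varepsilon\Big(a+\frac bc\Big),\qquad
\delta T=-\frac{\pi\varepsilon}{2}(a+\zeta b),\qquad\zeta=\frac{1-2\varepsilon}{(1-4\varepsilon)^{3/2}} .\tag{4.2}
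$$

On the other waist $a$ and $b$ are exchanged. Since $\zeta\to1$ as $\varepsilon\to0$, different nodes are separated by their values of $a+b$. The two waists at one node are separated because $\zeta>1$ and $a\ne b$. Indeed, $a-b$ is the value of $V$ at another node, and no nodal value vanishes. The periods thus differ for small nonzero $|\boldsymbol{\mathcal E}|$, and they still differ for large finite $M$.

*(ii) The waists are the only periodic orbits of $\Sigma_\varepsilon$ inside a neck.* The waists form the set $x=\sin\psi=0$. The remainders in $x'$ and $\psi'$ in Eq. (3.9) vanish on that set. With $s=\tanh2x$, they are therefore bounded by constants times $\rho^2(|s|+|\sin\psi|)$ and $\rho^4(|s|+|\sin\psi|)$. Using $\kappa=\rho^2s$, we find for small $\rho_0$

$$
\frac{(\sinh2x\,\sin\psi)'}{\cosh2x}=2x'\sin\psi+s\,\psi'\cos\psi\ \ge\ \tfrac12(\sin^2\psi+\rho^2s^2).\tag{4.3}
$$

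Hence $\sinh2x\,\sin\psi$ increases strictly off the waists, and no other orbit can close inside the neck.

*(iii) Other orbits of bounded scaled period approach closed geodesics.* Let $\varepsilon\to0$ with $2T/\varepsilon$ bounded. An orbit other than a waist leaves the necks. Its speed in $\ln|p|$ and $\ln|q|$ is bounded, so it stays over a compact part of one punctured sphere. A subsequence then converges to a closed geodesic of $G$, of length $\lim2T/\varepsilon$.

No closed geodesic is homotopic into an end. In negative curvature, homotopic loops become arbitrarily long far from a closed geodesic, whereas the ends have bounded circumference. Loops in every other nontrivial class must meet a fixed compact set. Each such class therefore contains exactly one closed geodesic, and only finitely many have length below a given bound.

Suppose now that Result 2 fails. Then reversing maps $\mathcal R_j$ exist for a sequence $\varepsilon_j\to0$, with perturbations obeying (i) and as small as we please. By (B2) we may choose them so that perturbed and unperturbed periodic orbits correspond one to one, with equal free homotopy classes and with period ratios tending to 1.

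Cut the shell along the twelve tori $x=0$. This leaves four pieces, each the product of a six-holed sphere and a circle. On the two sides of a torus the circle fibers are traced by $\arg p$ and by $\arg q$, so they are not isotopic. By (B3), $\mathcal R_j$ permutes the tori and the pieces up to isotopy.

A waist lies in a torus and is not a fiber on either side. By (iii) and (B3), its image is again a waist for large $j$. By (i) it is the same waist, reversed. Hence $\mathcal R_j$ preserves every torus and every piece. It induces a mapping class $f_j$ of the punctured sphere $S_0$ which fixes all six punctures. A waist projects to a loop around a puncture, so $f_j$ reverses the orientation of $S_0$.

Each closed geodesic $\gamma$ of $G$ is hyperbolic and continues to a periodic orbit for small $\varepsilon$. Applying (iii) and (B3) to the image of that orbit shows that the geodesic in the class $f_j(\gamma)$ has the same length as $\gamma$ for large $j$. Apply this to a finite family of geodesics filling the surface. By (B4), only finitely many $f_j$ are possible. Along a subsequence they equal one class $f$, and this class preserves all geodesic lengths.

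The length-preserving classes form a finite group, again by (B4). This group contains $f$ and the equatorial reflection $r$, which is an isometry of $G$. The class $fr$ thus has finite order and preserves orientation. It exchanges the two polar punctures and fixes the four equatorial ones. By (B4) it would be represented by a nontrivial rotation with four fixed points. This contradiction proves Result 2.

### B. Quantum eigenstates

Replacing $\mathbf L$ and $\mathbf A$ by operators turns Eq. (2.8) into an $n^2\times n^2$ matrix $\hat h(\varphi)$. No ordering problem arises, since $f_M$ is an entire function of $\ell^2$. The antiunitary operator corresponding to $\Theta$ obeys $\hat\Theta\hat h(\varphi)\hat\Theta^{-1}=\hat h(-\varphi)$.

The phase rigidity [14] of a normalized state $\Psi$ is $|\langle\hat\Theta\Psi|\Psi\rangle|^2$. It equals 1 for the real eigenstates at $\varphi=0$ and tends to 0 for large GUE matrices. An overline will denote the mean over an orthonormal set of all eigenstates with $\varepsilon\in I$.

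**Result 3.** *Fix a compact interval $I\subset(0,\varepsilon_0)$ of positive length, a sufficiently small $\mu\ne0$ and a sufficiently large $M$. For fixed $|\varphi|\le1/5$, all but a vanishing fraction of these eigenstates equidistribute on their shells as $n\to\infty$. Moreover, for any tilts $|\varphi_n|\le1/5$ with $\liminf n|\varphi_n|>0$,*

$$
\overline{|\langle\hat\Theta\Psi|\Psi\rangle|^2}\ \longrightarrow\ 0 .\tag{4.4}
$$

The first statement is the quantum ergodicity theorem (B5), whose hypothesis is supplied by Result 1.

For the second, write $\hat h_\pm=\hat h(\pm\varphi_n)$. If $\Psi$ is an eigenvector of $\hat h_+$, then $\hat\Theta\Psi$ is an eigenvector of $\hat h_-$ with the same eigenvalue. Consequently

$$
|\langle\hat\Theta\Psi|\Psi\rangle|=|\langle\hat\Theta\Psi|\hat B_\tau\Psi\rangle|\le\|\hat B_\tau\Psi\|,\qquad
\hat B_\tau=\frac1\tau\int_0^\tau e^{-int\hat h_-}e^{int\hat h_+}dt .\tag{4.5}
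$$

It suffices to treat subsequences along which $\varphi_n$ converges and $n\varphi_n$ has a nonzero limit, finite or infinite.

Suppose $n\varphi_n\to y$ is finite, and put $W=y\mu V_{\mathbf d}$. By (B5) and the Dyson series, $\hat B_\tau$ has the classical symbol

$$
b_\tau=\frac1\tau\int_0^\tau U_t1\,dt,\qquad U_tg=\exp\Big(2i\int_0^tW\circ\Phi^{t'}dt'\Big)\,g\circ\Phi^t .
$$

The upper limit of the left side of Eq. (4.4) is thus at most the phase space average of $|b_\tau|^2$ over the energy interval.

The $U_t$ form a unitary group. By the mean ergodic theorem, $b_\tau$ converges in $L^2$ to an invariant function $b_\infty$. On almost every shell where $b_\infty\ne0$, its modulus is constant by ergodicity and its phase is continuous by (B2). On such a shell, $\oint W\,dt$ must be a multiple of $\pi$ for every periodic orbit.

For a waist at $(\mathbf e_3,\mathbf e_3)$, however, Eq. (4.2) gives $\oint V_{\mathbf d}\,dt=4\pi\varepsilon(1+1/c)$. Its derivative with respect to $\varepsilon$ is positive, and remains so on $I$ for small $\mu$ and large $M$. The condition can therefore hold on only finitely many shells. Hence $b_\infty=0$ almost everywhere, and letting $\tau\to\infty$ gives Eq. (4.4).

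If $n|\varphi_n|\to\infty$, take $\tau=\tau_0/n|\varphi_n|$. The classical motion is frozen over this time, and the limiting symbol is $\tau_0^{-1}\int_0^{\tau_0}e^{\pm2it\mu V_{\mathbf d}}dt$. It tends to zero almost everywhere as $\tau_0\to\infty$. This completes the proof.

Since $y$ may be arbitrarily small, a diagonal argument gives tilts with $n\varphi_n\to0$ for which Eq. (4.4) still holds. In the present system the eigenstates therefore lose the symmetry on a scale finer than the $1/n$ estimated in Ref. [2] from the matrix size. The semiclassical theory of Ref. [15] suggests the actual exponent. The phase difference between an orbit and its reverse has a variance proportional to $n^2\varphi^2t$, and the Heisenberg time is proportional to $n$, which gives $\varphi\sim n^{-3/2}$. This last estimate is heuristic.

## V. CONCLUSIONS

We have given a deterministic waveform of weak homogeneous electric fields for which the secular motion of hydrogen is Anosov in an interval of energies. The chaotic fraction of these shells is exactly one, and stays so under small smooth changes of the effective Hamiltonian. The orientation of a static field decides whether the motion can be reversed. For a generic orientation the obstruction applies to all continuous transformations. Both classical properties that Ref. [2] sought are thus realized exactly, and their consequences for the equidistribution and phase rigidity of eigenstates have been derived.

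The results have limits. They concern the effective Hamiltonian, and the drive is more elaborate than a single microwave field. We have not estimated $\varepsilon_0$ or the number of harmonics required. The energy interval contains a fixed positive fraction of the $n^2$ states, but that fraction may be small, so we make no claim about present experiments. Wigner–Dyson level spacings remain conjectural. They can now be tested in an atomic model where deviations cannot be attributed to regular islands.

## APPENDIX A

Put $\pi_{m\nu}=\prod_{k=1}^{\nu-1}(1-k^2/m^2)$. Kapteyn's expansion of an even power and Neumann's product formula [16] read

$$
z^{2\nu}=2\nu^2\sum_{m\ge\nu}\frac{\pi_{m\nu}}{m^2}J_{2m}(2mz),\qquad
J_m(y)^2=\frac2\pi\int_0^{\pi/2}J_{2m}(2y\cos\beta)\,d\beta .
$$

By Kapteyn's inequality, $J_m(mz)$ decays exponentially in $m$, uniformly in a complex neighborhood of any compact subset of $[0,1)$. Termwise integration and differentiation are therefore allowed. Setting $z=e\cos\beta$ and averaging over $\beta$ gives

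$$
4^{-\nu}\binom{2\nu}{\nu}e^{2\nu}=2\nu^2\sum_{m\ge\nu}\frac{\pi_{m\nu}}{m^2}J_m(me)^2 .
$$

Bessel's equation implies $(e\,\partial_e)^2J_m(me)^2=2m^2e^2g_m(e)$. Applying $(e\,\partial_e)^2$ to both sides, we obtain

$$
4^{-\nu}\binom{2\nu}{\nu}e^{2\nu-2}=\sum_{m\ge\nu}\pi_{m\nu}\,g_m(e).
$$

Insert this into $-\ln\ell^2=\sum_{\nu\ge2}e^{2\nu-2}/(\nu-1)$. All terms are nonnegative, so the sums may be exchanged. This gives Eqs. (2.5) and (2.7). The $w_m$ grow at most polynomially, so the convergence holds with all derivatives in $\ell^2$ on compact subsets of $0<\ell\le1$.

It remains to control $\ell=0$. For $\nu\le m^{2/3}$ we have $\pi_{m\nu}\ge1-\nu^3/3m^2\ge2/3$. Together with $4^\nu/\binom{2\nu}{\nu}\ge\sqrt\nu$, this gives $w_m\ge{\rm const}\cdot m^{1/3}$. Since $g_m(1)=J_m'(m)^2\sim{\rm const}\cdot m^{-4/3}$ [16], $f_M(0)$ diverges. The continuous functions $\exp(-f_M)$ thus decrease to $\ell^2$ everywhere on $[0,1]$, and the convergence is uniform by Dini's theorem.

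## APPENDIX B

We state here the known results used in the text.

**(B1) Quadratic form criterion [17].** Let a smooth flow without fixed points act on a closed three-manifold. Suppose the tangent spaces modulo the flow direction carry a smooth, nondegenerate, indefinite quadratic form whose derivative along the linearized flow is positive definite. Then the flow is Anosov.

**(B2) Anosov flows [18,19].** The Anosov property is open in the $C^1$ topology. Nearby flows are orbit equivalent by a map close to the identity, with a time change close to 1. A smooth volume-preserving Anosov flow on a connected manifold is ergodic, and it is mixing unless it is a suspension with constant return time. For such a flow and smooth real $W$, a measurable unimodular solution of $g\circ\Phi^t=g\exp(i\int_0^tW\circ\Phi^{t'}dt')$ agrees almost everywhere with a continuous one.

**(B3) Torus decomposition [20].** Let a closed orientable three-manifold be glued from products of a circle and a sphere with at least three holes, with nonisotopic fibers across every gluing torus. Every homeomorphism is isotopic to one that permutes the tori and pieces and maps fibers to fibers. A loop in a piece whose projection is essential and not homotopic into the boundary cannot be homotoped into a torus or another piece. Two such loops that are homotopic in the manifold are homotopic in the piece. An essential loop in a torus which is not a power of either fiber cannot be homotoped into another torus.

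**(B4) Mapping classes [21].** A mapping class of a punctured surface is determined, up to finitely many choices, by its action on a finite filling family of curves. An orientation-preserving class of finite order on a sphere with at least three punctures is represented by a map conjugate to a rotation.

**(B5) Semiclassical spin operators [22].** Smooth functions of Hermitian polynomials in the scaled spins are Toeplitz operators. As $n\to\infty$, products correspond to products of symbols, and Heisenberg evolution over bounded times corresponds to the classical flow. Normalized traces over a regular energy interval converge to Liouville averages. If almost every shell in the interval is ergodic, the expectation values of any such observable approach their microcanonical values in mean square over the eigenstates.
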